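# A short proof of the Rousset–Tzvetkov transverse instability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rousset and Tzvetkov proved, for a class of Hamiltonian equations, that a line solitary wave with an unstable transverse mode is nonlinearly unstable under both periodic and localized perturbations. We prove both statements under weaker hypotheses, without estimating the linearized flow or its resolvent. On the plane, a sufficiently wide wave packet evolves linearly until its $L^2$ norm reaches any prescribed size. On the cylinder, the approximate solution is a polynomial in exponentials, found by solving finitely many stationary equations.

## 1. Introduction

### 1.1 Setting and statement

Let $\Omega=\mathbb R\times Y$, where $Y=\mathbb R$ or $Y=\mathbb R/(2\pi/k_0)\mathbb Z$. Following [RT], consider
$$
\partial_tu=\mathcal J\big(L_0u+\mathcal Su+f(u)\big),\qquad u(t,x,y)\in\mathbb R^d. \tag{1}
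$$
Here $f=\nabla F$ is smooth, $L_0$ is a Fourier multiplier in $x$, and $\mathcal J,\mathcal S$ are Fourier multipliers in $(x,y)$. The operator $\mathcal S$ vanishes on functions independent of $y$. The solitary wave $Q\in H^\infty(\mathbb R;\mathbb R^d)$ satisfies $L_0Q+f(Q)=0$. Put
$$
\mathcal B=\mathcal J(L_0+\mathcal S),\quad R=Df(Q),\quad \mathcal A=\mathcal B+\mathcal JR,\quad \mathcal N(v)=f(Q+v)-f(Q)-Rv .
$$
For $u=Q+v$, equation (1) reads $\partial_tv=\mathcal Av+\mathcal J\mathcal N(v)$. We write $J_k,S_k,B_k,A_k$ for the operators in $x$ induced at transverse frequency $k$.

The norm of $H^n=H^n(\mathbb R;\mathbb C^d)$ is $|\cdot|_n$, and that of $\mathbb H^n=H^n(\Omega)$ is $\|\cdot\|_n$. For integers $n\ge1$ we use the scalar product
$$\langle v,w\rangle_n=\langle v,w\rangle_0+\sum_{|\alpha|=n}\langle\partial^\alpha v,\partial^\alpha w\rangle_0 .$$

A **mode** is a triple $(k,\sigma,U)$ with $k\in\mathbb R$, $\operatorname{Re}\sigma>0$, $U\in H^\infty$, $|U|_0=1$ and $A_kU=\sigma U$. We call $k$ its frequency and $\operatorname{Re}\sigma$ its growth rate.

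We always make two assumptions.

**(S) Structure.** The matrix symbols of $\mathcal J$ and $\mathcal B$ are measurable and satisfy the reality condition $p(-\xi,-k)=\overline{p(\xi,k)}$. The symbol of $\mathcal B$ is skew-Hermitian, and $|J_kW|_0\le C|W|_1$ uniformly in $k$.

**(E) Energy inequality.** There is an integer $m_0\ge2$ such that, for every integer $m\ge m_0$ and every $\rho>0$, there is $\Gamma=\Gamma(m,\rho)\ge0$ with
$$
\big\langle \mathcal J\big(f(Q+v+w)-f(Q+v)\big),w\big\rangle_m\le\Gamma\|w\|_m^2
$$
for all real $v,w\in\mathbb H^\infty$ with $\|v\|_{m+3}\le\rho$ and $\|w\|_m\le\rho$.

On the cylinder we also assume:

**(P1)** There is a mode of frequency $k_0\neq0$, and none of frequency $0$.

**(P2)** The growth rates of the modes with frequency in $k_0\mathbb Z$ are bounded.

**(P3)** If $k\in k_0\mathbb Z$, $\operatorname{Re}\sigma>0$, and there is no mode $(k,\sigma,U)$, then for each $g\in H^\infty$ the equation $(\sigma-A_k)W=J_kg$ has a solution $W\in H^\infty$.

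On the plane we assume instead just one of the following:

**(La)** The set of frequencies of modes is not Lebesgue-null.

**(Lb)** There is a mode of frequency $k_0\ne0$, and for almost every $\xi$ the symbols of $\mathcal J$ and $\mathcal B$ are continuous in $k$ at $k_0$.

Let $\mathcal F$ be the space of $L^2(\mathbb R)$ functions of $x$ alone. Say that $Q$ is **$(s,\eta)$-unstable** if there is $\lambda>0$ with the following property. For every $\delta>0$ there are $T^\delta>0$ and a solution $u^\delta\in Q+C([0,T^\delta];\mathbb H^s)$ of (1) such that
$$
u^\delta(0)-Q\in\mathbb H^\infty,\qquad \|u^\delta(0)-Q\|_s\le\delta,\qquad \inf_{\phi\in\mathcal F}\|u^\delta(T^\delta)-\phi\|_0\ge\eta,
$$
and $T^\delta=\lambda^{-1}|\log\delta|+O(1)$ as $\delta\to0$.

> **Theorem.** Assume (S) and (E), and let $s\ge0$.
>
> 1. If $Y=\mathbb R/(2\pi/k_0)\mathbb Z$ and (P1)–(P3) hold, then $Q$ is $(s,\eta)$-unstable for some $\eta>0$.
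> 2. If $Y=\mathbb R$ and (La) or (Lb) holds, then $Q$ is $(s,\eta)$-unstable for **every** $\eta>0$.

Section 5 checks that the hypotheses of [RT] imply ours. Parts 1 and 2 therefore contain Theorems 1 and 2 of [RT]. No lemma of [RT] is used.

### 1.2 Previous proofs

The proof in [RT] follows Grenier [G]. It finds a most unstable mode and builds a high-order approximate solution by solving a hierarchy of linear Cauchy problems. These are estimated through the Laplace transform and resolvent bounds on a whole vertical line. The bounds use the spectral decomposition of $L_0+R$, a sign condition on $\mathcal S$, and higher-order multipliers. The localized case also needs resolvent bounds uniform as $k\to0$, an analytic eigenvalue curve, and Laplace's method at its maximum. The scheme was later applied to water waves [RT2] and to the Euler–Korteweg system [P].

The alternatives that I know also rest on a linear growth estimate.

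* Jin, Liao and Lin [JLL] treat the related modulational problem, for periodic and localized perturbations. They combine semigroup bounds based on the Lin–Zeng theory [LZ] with Grenier's expansion or a bootstrap.
* Kikuchi, Shakarov and Tomioka [KST] use a spectral mapping theorem for a Schrödinger equation on a strip.
* Shatah and Zeng [SZ] construct unstable manifolds for quasilinear equations. This is a stronger conclusion, obtained from an exponential dichotomy with adapted energy forms.

I know of no simpler proof than the original that covers both theorems of [RT] in their generality.

### 1.3 What is new

**On the plane** we replace the whole scheme by a scaling observation. A packet of width $\ell$ in $y$ and of $L^2$ norm one has amplitude $O(\ell^{-1/2})$. We fix the escape time first and then let $\ell\to\infty$, so that the nonlinearity becomes negligible. No most unstable mode and no higher-order terms are needed. The argument also makes the threshold $\eta$ arbitrary. Wave packets are standard here [RT, JLL], but I have not seen this order of limits used for the problem.

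**On the cylinder** we keep Grenier's idea of beating a crude energy estimate with a high-order approximation. We replace his Cauchy problems by an expansion in pure exponentials. This device is known: Duyckaerts and Merle [DM] and Côte and Le Coz [CL] use it for Schrödinger equations. Bian [B] sums such a series in analytic spaces under a quantitative resolvent bound, starting as we do from a growth rate above half the supremum. Our observation is that a finite sum proves the periodic theorem of [RT] from the bare solvability (P3). Section 6 shows that even (P3) is automatic in the setting of [RT] when $Df(0)=0$.

Neither proof uses the spectral assumption on $L_0+R$, the sign condition, the multipliers, or the resolvent inequalities assumed in [RT].

Our initial data differ from those in the proofs of [RT], which are multiples of a fixed profile. In particular, on the plane ours spread out as $\delta\to0$. The theorems of [RT] require only that the data be $\delta$-close to $Q$ in $\mathbb H^s$.

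## 2. From approximate to exact solutions

Multipliers commute with derivatives, so (S) gives, uniformly in $k$ and for $\operatorname{Re}\sigma>0$,
$$
|J_kW|_n\le C_n|W|_{n+1},\qquad \|\mathcal Jw\|_n\le C_n\|w\|_{n+1},\qquad |(\sigma-B_k)^{-1}W|_n\le\frac{|W|_n}{\operatorname{Re}\sigma}. \tag{2}
$$
The last inequality is the pointwise bound for a skew-Hermitian matrix.

From now on fix an integer $m\ge\max(s+1,m_0+4)$.

**Lemma 1.** Let $\rho\ge1$ and $\Gamma=\Gamma(m,\rho)$. Let $v\in C^1([0,T];\mathbb H^\infty)$ and $G\in C([0,T];\mathbb H^\infty)$ be real and satisfy
$$
\partial_tv=\mathcal Av+\mathcal J\big(\mathcal N(v)-G\big). \tag{3}
$$
Suppose that $\|v\|_{m+3}\le\rho$ on $[0,T]$ and
$$
\mathcal E:=\int_0^Te^{\Gamma(T-t)}\|\mathcal JG(t)\|_m\,dt<1 .
$$
Then the solution of (1) with $u(0)=Q+v(0)$ exists in $Q+C([0,T];\mathbb H^{m-1})$, and $\|u-Q-v\|_m\le\mathcal E$ on $[0,T]$.

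*Proof.* The difference $w=u-Q-v$ must solve
$$
\partial_tw=\mathcal Bw+\mathcal J\big(f(Q+v+w)-f(Q+v)+G\big),\qquad w(0)=0. \tag{4}
$$
As long as $\|w\|_m\le1$, skew-symmetry of $\mathcal B$ and (E) give
$$
\tfrac12\tfrac{d}{dt}\|w\|_m^2\le\Gamma\|w\|_m^2+\|\mathcal JG\|_m\|w\|_m .
$$
By Gronwall's lemma, $\|w\|_m\le\mathcal E<1$. The bound therefore persists up to time $T$. The routine passage from this a priori bound to existence and uniqueness is written out in the Appendix. ∎

## 3. Proof on the plane

We first choose a mode that remains an approximate mode for a positive-measure set of nearby frequencies.

**Lemma 2.** There is a mode $(k_*,\sigma,U)$ with $k_*>0$ such that, setting
$$V_k=(\sigma-B_k)^{-1}J_kRU,$$
the set
$$
K_\theta=\{k>0:\ |k-k_*|<\theta,\ |V_k-U|_{m+1}<\theta\}
$$
has positive measure for every $\theta>0$.

*Proof.* For any mode, $k\mapsto V_k$ is measurable and, by (2), bounded in each $H^n$. Complex conjugation of modes lets us restrict to positive frequencies.

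Under (Lb), take the given mode. Then $V_{k_*}=U$, and $V_k\to U$ in $H^{m+1}$ as $k\to k_*$, by dominated convergence on the Fourier side.

Under (La), view the modes with $k>0$ as a subset of the separable metric space $\mathbb R\times\mathbb C\times H^{m+2}$. Suppose each had a neighbourhood in this subset whose frequencies form a null set. Countably many such neighbourhoods would cover the subset, contradicting (La). Choose a mode $(k_*,\sigma,U)$ with no such neighbourhood. For any other mode $(k,\sigma',U')$,
$$
V_k-U'=(\sigma-B_k)^{-1}\big(J_kR(U-U')+(\sigma'-\sigma)U'\big).
$$
By (2), every mode close enough to $(k_*,\sigma,U)$ has its frequency in $K_\theta$. Hence $K_\theta$ is not null. ∎

*Proof of part 2.* Let $\lambda=\operatorname{Re}\sigma$, $\varepsilon>0$, $r(t)=\varepsilon e^{\lambda t}$ and $0<\theta\le1$. For a measurable family $W=(W_k)$ define the packet
$$
P[W](t,x,y)=\operatorname{Re}\Big(\frac{\varepsilon e^{\sigma t}}{\sqrt{\pi|K_\theta|}}\int_{K_\theta}e^{iky}W_k(x)\,dk\Big).
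$$
Since $K_\theta\subset(0,k_*+1)$, Plancherel's theorem gives
$$
\|P[W]\|_0^2=\frac{r^2}{|K_\theta|}\int_{K_\theta}|W_k|_0^2\,dk,\qquad
\|P[W]\|_n\le C_n\,r\sup_{K_\theta}|W_k|_n . \tag{5}
$$
Since $|K_\theta|\le2\theta$, the triangle inequality and $H^1\subset L^\infty$ give
$$
\|P[W]\|_{W^{n,\infty}}\le C_n\,r\,\theta^{1/2}\sup_{K_\theta}|W_k|_{n+1}. \tag{6}
$$
The constants do not depend on $\varepsilon,\theta,t$.

Take $v=P[V]$. By (5), $\|v\|_s+\|v\|_{m+3}\le C_0r$. Given $\eta,\delta>0$, set
$$
\varepsilon=\min(\delta/C_0,\eta),\qquad T=\lambda^{-1}\log(2\eta/\varepsilon),\qquad \rho=1+2\eta C_0 .
$$
Then $\|v(0)\|_s\le\delta$, $r(T)=2\eta$, and $\|v\|_{m+3}\le\rho$ on $[0,T]$. **Neither $T$ nor $\Gamma(m,\rho)$ depends on $\theta$.**

By the definition of $V_k$ we have $(\sigma-A_k)V_k=-J_kR(V_k-U)$. So $v$ satisfies (3) with
$$G=\mathcal N(v)+R\,P[V-U].$$
Write $\mathcal N(v)=\int_0^1(1-\tau)D^2f(Q+\tau v)[v,v]\,d\tau$. The Leibniz rule, (5) and (6) give, on $[0,T]$,
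$$
\|G\|_{m+1}\le C_\eta\|v\|_{W^{m+1,\infty}}\|v\|_{m+1}+C_\eta\theta\le C'_\eta\,\theta^{1/2}.
$$
Thus $\mathcal E\le C''_\eta Te^{\Gamma T}\theta^{1/2}$, which tends to $0$ with $\theta$. For small $\theta$, Lemma 1 applies. Since $|V_k|_0\ge1-\theta$ on $K_\theta$, (5) then gives
$$
\|u(T)-Q\|_0\ge\|v(T)\|_0-\mathcal E\ge2\eta(1-\theta)-\mathcal E\ge\eta .
$$
Finally, $u(T)-Q\in L^2(\mathbb R^2)$, so $\|u(T)-\phi\|_0=\infty$ for every $\phi\in\mathcal F$ other than $Q$. This proves part 2, with $T^\delta=T$. ∎

## 4. Proof on the cylinder

**Choice of mode.** Let $\Lambda$ be the supremum of the growth rates of modes with frequency in $k_0\mathbb Z$. By (P1) and (P2), $0<\Lambda<\infty$. Choose such a mode $(k,\sigma,U)$ with
$$\lambda:=\operatorname{Re}\sigma>\Lambda/2 .$$
By (P1), $k\ne0$. Let $\Gamma=\Gamma(m,1)$, and fix $N\ge2$ with $(N+1)\lambda>\Gamma$. For $\varepsilon>0$ put
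$$z=\varepsilon e^{\sigma t+iky},\qquad r=|z|=\varepsilon e^{\lambda t}.$$

**The approximate solution.** Let $\mathcal P_n$ be the space of real homogeneous polynomials
$$\sum_{a+b=n}z^a\bar z^b\,W_{ab}(x),\qquad W_{ab}\in H^\infty,\quad W_{ba}=\overline{W_{ab}} .$$
We claim that for $n\ge2$ and $g\in\mathcal P_n$, the equation $(\partial_t-\mathcal A)p=\mathcal Jg$ has a solution $p\in\mathcal P_n$. It suffices to solve, coefficient by coefficient,
$$
\big(a\sigma+b\bar\sigma-A_{(a-b)k}\big)W_{ab}=J_{(a-b)k}\,g_{ab}.
$$
Since $\operatorname{Re}(a\sigma+b\bar\sigma)=n\lambda>\Lambda$, (P3) provides solutions. Replacing $W_{ab}$ by $\frac12(W_{ab}+\overline{W_{ba}})$ makes $p$ real, which proves the claim.

Let $\mathcal N_N(v)=\sum_{j=2}^N\frac1{j!}D^jf(Q)[v,\dots,v]$, and start from $v_1=zU+\bar z\bar U$. For $n=2,\dots,N$, let $g_n\in\mathcal P_n$ be the part of degree $n$ of $\mathcal N_N(v_1+\dots+v_{n-1})$. Choose $v_n\in\mathcal P_n$ with
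$$(\partial_t-\mathcal A)v_n=\mathcal Jg_n .$$
Then $v=v_1+\dots+v_N$ satisfies (3) with $G=\mathcal N(v)-\sum_{n=2}^Ng_n$.

Because $\mathcal N_N$ has no constant or linear term, $g_n$ is also the part of degree $n$ of $\mathcal N_N(v)$. Hence $G$ is the Taylor remainder $\mathcal N(v)-\mathcal N_N(v)$ plus finitely many monomials of degree greater than $N$. The coefficients of these monomials and of $v$ lie in $H^\infty$ and do not depend on $\varepsilon$. Therefore, for $r\le1$,
$$
\|v\|_s+\|v\|_{m+3}\le C_0r,\qquad \|v-v_1\|_0\le C_0r^2,\qquad \|\mathcal JG\|_m\le C_0r^{N+1}, \tag{7}
$$
with $C_0\ge1$ independent of $\varepsilon$ and $t$.

**Escape.** Let $0<\kappa\le1/C_0$, and set
$$\varepsilon=\min(\delta/C_0,\kappa/2),\qquad T=\lambda^{-1}\log(\kappa/\varepsilon).$$
Then $r(T)=\kappa$. By (7), $\|v(0)\|_s\le\delta$, $\|v\|_{m+3}\le1$ on $[0,T]$, and
$$
\mathcal E\le C_0\kappa^{N+1}\int_0^Te^{(\Gamma-(N+1)\lambda)(T-t)}\,dt\le\frac{C_0\,\kappa^{N+1}}{(N+1)\lambda-\Gamma}.
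$$
For $\kappa$ small, independently of $\delta$, Lemma 1 and (7) give
$$\|u(T)-Q-v_1(T)\|_0\le C\kappa^2 .$$
Since $k\ne0$, the function $v_1(T)$ is orthogonal to $\mathcal F$ and has norm $c\kappa$, where $c=\sqrt{2|Y|}$. Also $Q\in\mathcal F$. Hence
$$
\inf_{\phi\in\mathcal F}\|u(T)-\phi\|_0\ge c\kappa-C\kappa^2\ge \frac{c\kappa}{2}=:\eta
$$
once $\kappa$ is fixed small enough, again independently of $\delta$. This proves part 1, with $T^\delta=T$. ∎

## 5. The hypotheses of [RT] imply ours

Section numbers refer to the arXiv version of [RT]. Both theorems there assume an unstable mode of frequency $k_0\neq0$, and §2.3.1 assumes that unstable modes lie in $H^\infty$.

**(S).** Sections 2.2.1–2.2.2 assume that $J_kL_0$ and $J_kS_k$ are skew-symmetric and that $|J_kW|_0\le C|W|_1$. Measurability and reality of the symbols are part of the setting, since the multipliers act on $\mathbb R^d$-valued functions.

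**(E).** Section 2.4 assumes, for large $m$ and $|\alpha|=m$, the tame estimate
$$
\big|\langle\partial^\alpha\mathcal J(Df(a+h)h),\partial^\alpha h\rangle_0\big|\le\omega\big(\|a\|_{W^{m+1,\infty}}+\|h\|_m\big)\|h\|_m^2,
$$
with $\omega$ nondecreasing. Take $a=Q+v$ and $h=\tau w$, divide by $\tau^2$, and integrate over $\tau\in(0,1)$. As $\mathbb H^{m+3}\subset W^{m+1,\infty}$, this bounds the terms of order $m$ in (E). By (2), the term of order zero is at most
$$C\|f(Q+v+w)-f(Q+v)\|_1\|w\|_0\le C_\rho\|w\|_m^2 .$$

**(P1).** The absence of modes with $k=0$ is the one-dimensional stability assumed in §2.3.1.

**(P2).** Section 2.2.1 assumes that $J_k$ is skew-symmetric and that $|([R,J_k]W,W)_{L^2}|\le C|W|_0^2$ uniformly in $k$. As $R$ is symmetric, every mode satisfies
$$
\operatorname{Re}\sigma=\operatorname{Re}(J_kRU,U)_{L^2}=\tfrac12([J_k,R]U,U)_{L^2}\le C. \tag{8}
$$

**(P3).** This is the existence part of the assumption in §2.3.2, for the compact set $\{\sigma\}$.

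**(La).** For Theorem 2, §§2.3.1 and 2.3.3 assume an Evans function $D(\sigma,k)$. It is analytic for $\operatorname{Re}\sigma>0$ and $k\ne0$, and its zeros correspond exactly to unstable modes. The function $D(\cdot,k_0)$ has a zero, and by (8) it does not vanish identically. By Rouché's theorem, $D(\cdot,k)$ has a zero for every $k$ near $k_0$.

This completes the proof of Theorems 1 and 2 of [RT].

## 6. A complement: no Evans function is needed

This section is not used above. It shows that (P3) usually requires no verification.

**Proposition.** Assume (S) and $Df(0)=0$. Fix $k$, and suppose that the symbol $h(\xi)$ of $L_0+S_k$ is invertible for large $|\xi|$, with $h(\xi)^{-1}=O(|\xi|^{-2})$. Then (P3) holds at $k$. Moreover, every $L^2$ eigenfunction of $A_k$ with $\operatorname{Re}\sigma>0$ lies in $H^\infty$.

*Proof.* Let $b$ be the symbol of $B_k$. By (2), the multiplier $M=(\sigma-B_k)^{-1}J_k$ has a locally bounded symbol. For large $|\xi|$ this symbol equals
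$$\big(\sigma(\sigma-b)^{-1}-I\big)h^{-1}=O(|\xi|^{-2}).$$
So $M$ maps $H^n$ to $H^{n+2}$. The equation $(\sigma-A_k)W=J_kg$ is equivalent to
$$(I-MR)W=Mg.$$
For $g\in H^\infty$, every $L^2$ solution lies in $H^\infty$ by iteration. Since $R(x)\to0$ as $|x|\to\infty$, Rellich's theorem shows that $R^*M^*$, and hence $MR$, is compact on $L^2$. The Fredholm alternative gives (P3). ∎

The condition on $h$ always holds in [RT], where $L_0$ is $H^1$-coercive and $S_k\ge0$. All five examples there have $Df(0)=0$ and symbols continuous in $k\ne0$. The Proposition and (Lb) therefore replace the ODE reduction, exponential dichotomies and gap lemma of [RT, §4]. Spectral instability, and on the cylinder one-dimensional spectral stability, remain hypotheses.

The Theorem also covers equations that violate the sign condition of [RT]. Consider the hyperbolic Schrödinger equation
$$iu_t+u_{xx}-u_{yy}-u+|u|^2u=0,\qquad Q=\sqrt2\operatorname{sech}x .$$
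Here $\mathcal J$ is a constant skew matrix and $h=(1+\xi^2-k^2)I$. So (S), (E) and (P2) are immediate, and the Proposition gives (P3). At $k=0$ one has the same spectrally stable problem as for the elliptic equation. Hence any mode with $k_0\ne0$ yields both conclusions of the Theorem. For the spectral instability of this wave, see [PRKD].

## Appendix. Existence and uniqueness in Lemma 1

Local well-posedness is a hypothesis in [RT]. We include the standard Friedrichs argument so that no continuation principle is left implicit. Solutions are understood through Duhamel's formula for the unitary group $e^{t\mathcal B}$.

Write (4) as $\partial_tw=\mathcal Bw+\Phi(t,w)$. Let $\Pi_n$ be the Fourier projection onto the set where $|\xi|$, $|k|$ and the norm of the symbol of $\mathcal B$ are all at most $n$. On the real space $\Pi_nL^2\subset\mathbb H^\infty$, the problem
$$\partial_tw_n=\mathcal Bw_n+\Pi_n\Phi(t,w_n),\qquad w_n(0)=0,$$
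is a locally Lipschitz ODE. The computation in Lemma 1 applies to it unchanged. So $w_n$ exists on $[0,T]$ and $\|w_n\|_m\le\mathcal E$.

The functions $e^{-t\mathcal B}w_n$ are bounded in $\mathbb H^m$ and uniformly Lipschitz in time with values in $\mathbb H^{m-1}$. By the Arzelà–Ascoli theorem in the weak topology, a subsequence satisfies $w_n(t)\rightharpoonup w(t)$ in $\mathbb H^m$ for every $t$. Both bounds pass to the limit. Thus $\|w\|_m\le\mathcal E$ and $w\in C([0,T];\mathbb H^{m-1})$.

By Rellich's theorem, $w_n(t)\to w(t)$ locally uniformly. Hence $\Pi_n\Phi(t,w_n)\rightharpoonup\Phi(t,w)$ in $\mathbb H^{m-1}$, with a uniform bound. Dominated convergence in Duhamel's formula shows that $w$ solves (4).

For uniqueness, (E) at level $m_0$ extends by density to $v,w\in\mathbb H^{m_0+3}$. The difference $h$ of two solutions in $Q+C([0,T];\mathbb H^{m_0+3})$ therefore satisfies $\frac{d}{dt}\|h\|_{m_0}^2\le C\|h\|_{m_0}^2$. It vanishes if $h(0)=0$. Since $m-1\ge m_0+3$, the solution just constructed lies in this class. ∎
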